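# Instance-Optimal Geometric Algorithms against Algebraic Decision Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afshani, Barbay and Chan gave convex hull algorithms that are optimal on every point set, up to the order of the input, among decision trees with multilinear tests. They asked about algebraic tests of arbitrary fixed degree. They also asked for instance-optimal algorithms for the diameter, the bichromatic closest pair and the lower envelope of segments. We give such algorithms for these three problems, and for convex hulls in two and three dimensions, against tests of any fixed degree and arity. The results follow from general transformations that turn an $O(n\log n)$ algorithm into an instance-optimal one by placing a small filter, modelled on the odds-on tree, in front of it. We also show that the previous hull algorithms lose a factor $\Omega(\log n)$ against quadratic tests.

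## 1. Introduction

### Previous work

An algorithm is *instance-optimal in the random-order setting* if, on every set $S$, it is within a constant factor of the best algorithm tailored to $S$. The cost of the tailored algorithm is averaged over all orders of $S$.

Afshani, Barbay and Chan [ABC] introduced this notion. They achieved it for convex hulls in $\mathbb R^2$ and $\mathbb R^3$, and for several orthogonal and offline searching problems. For hulls the optimum is $\Theta(n(1+\mathcal H(S)))$, where $\mathcal H$ is their *structural entropy*. Their competitors use *multilinear* tests on a constant number of points, which excludes even the comparison of two Euclidean distances.

Their concluding section asks whether the lower bounds extend to algebraic tests of fixed degree. It also lists problems with no known instance-optimal algorithm: red–blue segment intersection, the $L_2$ and $L_\infty$ bichromatic closest pair, diameter and width, and the lower envelope of segments.

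Later work treated bichromatic rectangular visibility [CDI] and partly sorted inputs [EGIT, HRR2]. Van der Hoog, Rotenberg and Rutschmann [HRR1] removed the restriction on tests for planar hulls, but only by requiring the output to include an enclosing triangle for each interior point.

For diameter, bichromatic closest pair and envelopes of segments, the known results are worst-case $O(n\log n)$ bounds [PS, CS, LW, He] and adaptive refinements, such as an output-sensitive bound for envelopes [NY]. To our knowledge, no instance-optimal algorithm was known for any of them.

### Model

An instance $S$ is a multiset of $n$ *objects*, each encoded as a point of $\mathbb R^d$. It has either one colour class or two, red and blue. An input lists each class in some order.

A *$(b,k)$-tree* is a finite ternary decision tree that branches on signs of real polynomials. Each polynomial involves at most $k$ input objects and has degree at most $b$ in the coordinates of each. The multilinear model is the case $b=1$. A leaf gives its answer in terms of input positions. As in [ABC], the tree may be designed for $S$, but it must be correct on all inputs with the same class sizes.

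Let $\mathrm{OPT}_{b,k}(S)$ be the infimum, over correct $(b,k)$-trees, of the average number of tests over all orders of $S$.

Call $S$ *$b$-general* if no nonzero polynomial of degree at most $b$ vanishes at more than $\sqrt n$ of its objects. This is a weak general position assumption.

Our algorithms are Las Vegas algorithms on the real RAM, and they are correct on every input. They depend on $b$ but not on $k$. Our goal is expected time
$$O\bigl(n+\mathrm{OPT}_{b,k}(S)\bigr)\quad\text{for every fixed } k \text{ and every order of } S. \tag{1}$$
The constant depends only on the problem, $b$ and $k$. The term $n$ is the cost of reading the input.

### Results

Fix any $b\ge1$. Theorems 1–3 each assume a fast worst-case algorithm, called the *backup*, which may itself be Las Vegas.

In the *best pair* problem, $\varphi:\mathbb R^d\times\mathbb R^d\to\mathbb R$ is a fixed semialgebraic function, and we seek an eligible pair minimizing it. The eligible pairs are either all red–blue pairs or, for symmetric $\varphi$, all pairs of two different objects. A pair $(p,q)$ is *regular* if $p$ is not a local minimum of $\varphi(\cdot,q)$ and $q$ is not a local minimum of $\varphi(p,\cdot)$.

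**Theorem 1.** *If a best pair problem has an $O(n\log n)$-time algorithm, then it has an algorithm satisfying (1) on every $b$-general instance with a regular optimal pair. This applies to:*

- *the diameter in $\mathbb R^2$ and $\mathbb R^3$;*
- *the closest pair between disjoint red and blue sets in the plane, under $L_1$, $L_2$ or $L_\infty$.*

**Theorem 2.** *There are algorithms satisfying (1) on every $b$-general instance for:*

- *convex hulls in $\mathbb R^2$ and $\mathbb R^3$;*
- *lower envelopes of possibly intersecting segments in the plane.*

*The same holds for every envelope problem satisfying conditions (E1) and (E2) of Section 5.*

**Theorem 3.** *Let $\psi$ be a fixed semialgebraic relation between red and blue objects. Suppose the backup reports the related pairs of any $m$ objects of $S$ in time $O(m\log m)$ plus their number. Then the $K$ related pairs of $S$ can be reported in expected time $O(n+\mathrm{OPT}_{b,k}(S)+K)$. This applies to the intersections between pairwise disjoint red segments and pairwise disjoint blue segments.*

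**Theorem 4.** *For every $b\ge1$ and all large $n$, there is a $(b+1)$-general set $S$ of $n$ points in the plane for which computing the lower hull has*
$$\mathrm{OPT}_{b+1,3}(S)=O(n)\qquad\text{and}\qquad \mathrm{OPT}_{b,k}(S)=\Omega(n\log n)\ \text{ for every fixed }k.$$

Taking $b=1$ shows that the structural entropy bound of [ABC] fails for quadratic tests. Their hull algorithms need $\Omega(n\log n)$ time on these sets, whereas ours, with $b=2$, needs $O(n)$. Theorems 2 and 4 together answer their question about fixed-degree tests.

**Scope.** We keep the bounded arity of [ABC]. Our algorithms may use predicates of degree greater than $b$. However, Section 6 shows that in Theorems 1 and 2 their work is matched by a $(b,k)$-tree, so it determines $n+\mathrm{OPT}_{b,k}$ up to constants. We do not resolve width. For segments, we make no claim against competitors that may err when the input segments are not disjoint.

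### Method

The *odds-on tree* of Bose et al. [BD+] is a partition tree of size $n^\varepsilon$ placed in front of a worst-case optimal data structure. Its cells are chosen without reference to the problem. Any one test crosses few cells, so any decision tree must pay for the depth at which the cells still leave the answer undetermined. Lifting extends this to algebraic tests. Partition trees are also central to [ABC].

We build such a filter on the input itself. Unlike a query, an input object has no fixed answer, because the objects interact. We address this in three steps.

1. A counting argument turns every competitor into a light set $P$ of filter nodes, outside which objects can be moved unnoticed (Section 3).
2. For pair problems, $P$ is a vertex cover of the unresolved pairs of cells, and we approximate this cover as we go (Section 4).
3. For envelopes, refining one cell can expose another. Random sampling avoids repeated global recomputation (Section 5).

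## 2. The filter

Logarithms are binary. We assume $n$ is large, since small instances go directly to the backup. A polynomial *crosses* a set if its sign, in $\{-,0,+\}$, is not constant on that set.

We use Matoušek's partition theorem [Ma] in the following form. Fix $D\ge2$ and $r$. A set of $m>r$ points in $\mathbb R^D$ can be split in $O(m)$ time into classes with sizes in $[s,2s)$, where $s=\lceil m/r\rceil$. Each class lies in a relatively open simplex, possibly of lower dimension. Every affine function crosses $O(r^{1-1/D})$ of the simplices, with a constant depending only on $D$.

**Lemma 5.** *There is a constant $r=r(d,b)$ such that any multiset of $m>r$ points in $\mathbb R^d$ can be split in $O(m)$ time into classes with these properties.*

- *Each class has between $m/r$ and $4m/r$ points.*
- *Each class lies in a region defined by $O(1)$ equations and strict inequalities of degree at most $b$.*
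- *For any polynomial of degree at most $b$, the classes whose regions it crosses hold at most $m/4$ points.*

*Proof.* Map each point to its vector of nonconstant monomials of degree at most $b$. Append its index as an extra coordinate, so that the images are distinct. Apply the partition theorem, project away the extra coordinate, and take the preimages of the projected simplices as the regions.

Polynomials of degree at most $b$ become affine functions under this map. The crossed classes therefore hold $O(r^{1-1/D})\cdot4m/r$ points, which is at most $m/4$ for large $r$. ∎

Let $N=n^\gamma$, where $0<\gamma\le1/6$ is a small constant chosen below. Put $L=\lfloor(\gamma/2)\log_r n\rfloor=\Theta(\log n)$.

For each colour class with at least $n^{3/4}$ objects, apply Lemma 5 recursively to depth $L$. The resulting one or two trees form the *filter*. A node $v$ has a set of objects $S_v$ and a *weight* $|S_v|$. Its *cell* $C_v\supseteq S_v$ is the intersection of the regions on its path from the root. A root has cell $\mathbb R^d$. The filter has three properties.

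- **(T1)** There are at most $N$ nodes, each of weight at least $n^{2/3}$.
- **(T2)** Each cell is defined by $O(\log n)$ conditions of degree at most $b$. If $S$ is $b$-general, all nontrivial conditions are strict inequalities, so the cells are open.
- **(T3)** For any polynomial of degree at most $b$, the depth-$\ell$ nodes whose cells it crosses hold at most a $4^{-\ell}$ fraction of each colour class.

Property (T1) follows from the choice of $L$. For (T2), a nontrivial equation would vanish on at least $n^{2/3}$ objects. Property (T3) follows by induction, since a polynomial crossing $C_v$ crosses both the region of $v$ and the cell of its parent.

### Lazy construction

Our algorithms build only part of the filter. They maintain a *frontier*, initially the roots, and a set $A$ of *released* objects. A colour class with no tree is released at the start.

To *expand* a frontier node $v$ is to replace it by its children, in $O(|S_v|)$ time. If $v$ has depth $L$, we instead remove it and release $S_v$. Each set released at one time is a *block*. Define the *work*
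$$W=n+\sum_{v\text{ expanded}}|S_v|.$$
An object released from a leaf is counted $L+1$ times in this sum. Hence
$$|A|\log n=O(W). \tag{2}$$

### Computing with cells

A first-order formula over the reals is *short* if it has $O(1)$ free variables, $O(1)$ quantifiers, degree $O(1)$ and length $N^{O(1)}$. All these constants are independent of $\gamma$. Quantifier elimination converts a short formula to a quantifier-free short formula in $N^{O(1)}$ time [BPR, Theorem 14.16]. In particular, infima of a fixed semialgebraic function over cells can be compared in $N^{O(1)}$ time.

We also need standard range searching, for formulas whose degree and number of variables are bounded in advance.

**Lemma 6.** *A multiset of $m=O(n)$ points in $\mathbb R^{O(1)}$ can be preprocessed in $O(m\log m)$ time for the following queries. Given a short formula, count the points satisfying it, or sample one uniformly, in time $N^{O(1)}n^{1-c}$. Listing them takes additional time linear in their number. Here $c>0$ is independent of $\gamma$.*

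*Proof.* Apply Lemma 5 recursively down to constant size, using the degree bound of the quantifier-free formulas. Let $r'$ be the resulting branching constant. Store each class contiguously.

To answer a query, descend with the list of its polynomials. Drop a polynomial once it does not cross the current region. When the list is empty, one point of the class determines the truth value for the whole class. Classes of constant size are checked directly. This expresses the answer as a disjoint union of stored ranges.

One polynomial is examined at $V(m)\le O(1)+\sum_iV(m_i)$ nodes, where the sum has at most $r'$ terms and $\sum_i m_i\le m/4$. For small $c$,
$$\sum_i m_i^{1-c}\le (r')^{c}(m/4)^{1-c}\le m^{1-c}/2.$$
Hence $V(m)=O(m^{1-c})$. ∎

We preprocess each block in this way when it is released. By (2), the expansions and this preprocessing take $O(W)$ time in total.

Each algorithm below also performs, in expectation, $N^{O(1)}$ range queries and $N^{O(1)}$ steps of algebraic computation. We call this the *overhead*. We choose $\gamma$ so small that the overhead, $N^{O(1)}n^{1-c}$, is $O(n)$.

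## 3. What every competitor must pay

The next lemma holds for any fixed filter on $S$. It therefore does not matter which input order was used to build the filter.

**Lemma 7.** *Consider a $(b,k)$-tree making $T$ tests on average over the orders of $S$. There are an order $\sigma$ of $S$ and a set $P$ of filter nodes, of total weight $O(n+T)$, with the following property.*

*Let $u,v\notin P$, possibly with $u=v$, and let $Z$ be a set of at most two objects. Then there are different objects $p\in S_u\setminus Z$ and $q\in S_v\setminus Z$ such that, for all $x\in C_u$ and $y\in C_v$, overwriting $p$ by $x$ and $q$ by $y$ in $\sigma$ does not change the leaf reached.*

Taking $u=v$ and $y=q$ lets us overwrite just one object.

*Proof.* Consider any sequence $\sigma$ in which each position $i$ holds an object $\sigma_i\in S$ of the proper colour, with repetitions allowed. Let $t(\sigma)$ be the number of tests on its path.

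Say that position $i$ is *pinned at $v$* if $\sigma_i\in S_v$ and some test on this path crosses $C_v$. Here the test is viewed as a polynomial in the $i$th object, with the other objects fixed as in $\sigma$. Let $\ell_i(\sigma)$ be the greatest depth of a node at which $i$ is pinned, or $0$ if there is none. Position $i$ is pinned at no more than $\ell_i+1$ nodes.

*Step 1: independent inputs.* Draw each $\sigma_i$ independently and uniformly from its colour class. Fix a leaf $z$ of the competitor, of depth $t$. Fix integers $a_1,\dots,a_n\ge0$ with sum $a$. We claim that
$$\Pr[\sigma\text{ reaches }z,\text{ and }\ell_i=a_i\text{ for all }i]\le2^{kt}\,4^{-a/k}. \tag{3}$$

If this event occurs, then each $i$ with $a_i>0$ has a test $g_i$ on the path to $z$ that pins it at depth $a_i$. This test involves position $i$. If $t_i$ tests on the path involve position $i$, the number of choices for all the $g_i$ is at most $\prod_i2^{t_i}\le2^{kt}$.

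Fix one choice. Let $B_i$ be the event that $g_i$, as a polynomial in position $i$, crosses the cell of the depth-$a_i$ node holding $\sigma_i$.

In a random ordering of the positions, $i$ comes after all other arguments of $g_i$ with probability at least $1/k$. So there is an ordering in which the set $J$ of such positions satisfies $\sum_{i\in J}a_i\ge a/k$.

Reveal $\sigma$ in that ordering. For $i\in J$, the polynomial is fixed before $\sigma_i$ is revealed, and $B_i$ is decided when $\sigma_i$ is revealed. By (T3), $B_i$ has conditional probability at most $4^{-a_i}$. Thus all the $B_i$ hold with probability at most $4^{-a/k}$. A union bound over the choices of the $g_i$ gives (3).

*Step 2: an exponential moment.* Put
$$X=2^{\frac1k\sum_i\ell_i-(k+2)t(\sigma)}.$$
Sum (3) over all leaves and all vectors $(a_i)$:
$$\mathbb E X\le\sum_z4^{-\operatorname{depth}(z)}\Bigl(\sum_{j\ge0}2^{-j/k}\Bigr)^n\le(2k)^n.$$
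The last step uses Kraft's inequality for ternary trees and $1-2^{-1/k}\ge1/(2k)$.

*Step 3: random orders.* Since $m!/m^m\ge e^{-m}$, the sequence $\sigma$ uses every object exactly once with probability at least $e^{-n}$. Conditioned on this, it is a uniformly random order of $S$. So $\mathbb EX\le(2ek)^n$ for a random order, and Jensen's inequality gives
$$\mathbb E\sum_i\ell_i\le k(k+2)T+kn\log(2ek).$$
Fix an order $\sigma$ with $t(\sigma)+\sum_i\ell_i=O(n+T)$.

*Step 4: the set $P$.* If $t(\sigma)>n\log n$, or if $n$ is below a constant depending on $k$, let $P$ contain all nodes. Its weight is at most $n(L+1)=O(n+T)$, and the property is vacuous.

Otherwise, put $v$ in $P$ when at least half the objects of $S_v$ occupy positions pinned at $v$. The weight of $P$ is at most $2\sum_i(\ell_i+1)=O(n+T)$.

Let $u,v\notin P$. By (T1), there are at least $(n^{2/3}/2-3)^2$ ordered pairs $(p,q)\in S_u\times S_v$ of different objects outside $Z$ with $p$ not pinned at $u$ and $q$ not pinned at $v$. At most $k^2n\log n$ ordered pairs occur together in a test on the path. So we can choose a pair that does not.

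Every test on the path involves at most one of $p$ and $q$. It therefore keeps its sign when they move within $C_u$ and $C_v$. ∎

From now on, fix a correct competitor and its $T$, $\sigma$ and $P$. To prove (1), it suffices to bound our expected time by $O(n+\operatorname{weight}(P))$. The algorithms do not know $P$.

## 4. Pair problems

### Proof of Theorem 1

An *item* is a frontier cell or a released block. A *live pair* is a pair of items of eligible colours, at least one of which is a cell. In the one-colour case, a cell may be paired with itself.

The *value* of a live pair $(X,Y)$ is $\inf_{X\times Y}\varphi$. Let $\mu$ be the least value of a live pair, or $+\infty$ if there is none. Expansion replaces an item by subsets of it, so $\mu$ never decreases.

Give each node an initial *credit* equal to its weight. Repeat the following two steps.

1. **Check.** Do this step only in the first iteration, when $W$ has at least doubled since the last check, or when no live pair remains. Run the backup on $A$. If it finds an eligible pair of value at most $\mu$, output that pair and stop.
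2. **Charge.** Take a live pair of value $\mu$. Let $\delta$ be the least credit among its one or two frontier nodes. Subtract $\delta$ from the credit of each, and expand those whose credit becomes zero.

The charging rule is that of Bar-Yehuda and Even for weighted vertex cover [BE].

*Correctness.* An eligible pair of objects that are not both released lies in a live pair, so its value is at least $\mu$. Hence the output is optimal. Every charge expands a node, so there are at most $N+1$ iterations.

*Finding the pair to charge.* For a block $B$ and a cell $C$, we find an object $p\in B$ minimizing $\inf_{x\in C}\varphi(p,x)$, with the arguments swapped if the colours require it. Start with any $p$, and use Lemma 6 repeatedly to sample a uniformly random strictly better object. This takes $O(\log n)$ expected queries. The values of all live pairs can then be compared by short formulas. All of this is overhead.

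*Bounding the work.* Let $\varphi^*$ be the optimal value. We claim that while $\mu<\varphi^*$, the charged pair contains a node of $P$.

Suppose it does not. Its items contain points $x,y$ with $\varphi(x,y)<\varphi^*$. Let $Z$ be the pair that the competitor outputs on $\sigma$. If both items are cells, use Lemma 7 to overwrite two objects outside $Z$ by $x$ and $y$. If one item is a block, its point is already in the input, and we overwrite just one object. The competitor still outputs $Z$, which is no longer optimal. This contradiction proves the claim.

Each such charge removes at most $2\delta$ credit, and at least $\delta$ of it comes from $P$. Every expanded node has lost all its credit. So at the first moment when $\mu\ge\varphi^*$,
$$W\le W_0:=n+2\operatorname{weight}(P).$$

From that moment on, both objects of a regular optimal pair are released. Indeed, if one belonged to a frontier node, we could move it slightly within its open cell to decrease $\varphi$, which would give $\mu<\varphi^*$. So the next check succeeds.

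One charge increases $W$ by at most $2n$. The algorithm therefore stops with $W\le2W_0+2n$. By (2), each check takes time proportional to the current $W$. Since $W$ doubles between checks, except possibly before the last one, the checks take $O(W_0)$ time in total. This proves (1).

*Applications.* For the diameter, take $\varphi(x,y)=-\|x-y\|^2$. Every pair is regular, and backups are given in [PS, CS]. For the bichromatic closest pair, let $\varphi$ be the distance. Every pair at positive distance is regular, and the backup is point location in a Voronoi diagram [PS, LW]. ∎

### Proof of Theorem 3

A *conflict* is a pair of opposite colours on which $\psi$ is not constant, consisting either of two frontier cells or of a frontier cell and one released object. While a conflict exists, find one and apply the charging rule to its frontier nodes. Finding conflicts is overhead, by quantifier elimination and Lemma 6.

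Every conflict contains a node of $P$. Otherwise Lemma 7 gives two inputs that reach the same leaf, with a certain pair of positions related in one input and unrelated in the other. As before, it follows that $W\le n+2\operatorname{weight}(P)$.

When no conflict remains, report the related pairs as follows.

- For each pair of frontier cells on which $\psi$ holds, report all pairs of their objects.
- For each frontier cell, list the released objects related to it by Lemma 6, and report the resulting pairs.
- Run the backup on $A$.

The total time is $O(W+K)$. This proof does not use general position.

For segments, the backup first tests by a plane sweep whether each colour class is pairwise disjoint [PS]. If so, it runs the algorithm of Mairson and Stolfi [MS]. Otherwise it uses brute force. ∎

## 5. Envelopes and convex hulls

Let $U$ be a Euclidean space of fixed dimension, and let $f:\mathbb R^d\times U\to\mathbb R\cup\{+\infty\}$ be a fixed semialgebraic function. The *envelope* of a set $X$ of objects is
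$$E_X(\theta)=\min_{p\in X}f(p,\theta).$$
We assume two conditions.

- **(E1)** Objects can be shifted vertically. That is, there is a vector $w$ with $f(x+\lambda w,\theta)=f(x,\theta)+\lambda$ for all $x,\lambda,\theta$.
- **(E2)** A backup computes the envelope of $m$ objects in $O(m\log m)$ time. It returns *pieces* covering $U$, each defined by a fixed formula with $O(1)$ real parameters. Each piece comes with an object $p$ such that the envelope equals $f(p,\cdot)$ on it. Either there are $O(m)$ pieces, or $U=\mathbb R$ and the pieces are consecutive intervals and points, listed in order.

For segments, $f(x,\theta)$ is the least height of segment $x$ at abscissa $\theta$, or $+\infty$ if it has no point there. The backup is Hershberger's algorithm [He].

For lower hulls in dimension $d\in\{2,3\}$, take $f(x,\theta)=x_d-\sum_{i<d}\theta_ix_i$. The envelope is dual to the lower hull, and triangulating its faces gives $O(m)$ pieces [PS]. Upper hulls are symmetric. A tree that outputs the faces of the whole hull can identify each half with $O(n)$ further multilinear tests, so it suffices to treat the halves separately.

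Our algorithm outputs the full envelope. We require less of the competitor. It must output a set of positions that includes every object that is somewhere strictly lower than all others, and excludes every object that never attains a finite value of the envelope.

### Critical nodes

Put $G_v(\theta)=\inf_{x\in C_v}f(x,\theta)$. Call $v$ *critical* if $G_v(\theta)<E_S(\theta)$ for some $\theta$.

**Lemma 8.** *If $S$ is $b$-general, every critical node belongs to $P$.*

*Proof.* Suppose $v\notin P$ is critical. Take $p,q\in S_v$ from Lemma 7 with $u=v$.

There are $x\in C_v$ and $\theta$ with $f(x,\theta)<E_S(\theta)$. If we overwrite $p$ by $x$, its position must be output.

Since $C_v$ is open, it also contains $q+\lambda w$ for some $\lambda>0$. If we overwrite $p$ by this object, which lies above $q$, its position must not be output. Both inputs reach the same leaf, a contradiction. ∎

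It remains to find the envelope efficiently while expanding only critical nodes.

### Exposed nodes and zones

Draw a set $R$ by sampling $\lceil N^5\rceil$ objects of $S$ independently and uniformly. Compute its envelope, and call the $O(N^5\log n)$ pieces *zones*. For a zone $\tau$, let
$$H_\tau=\{p\in S: f(p,\theta)<E_R(\theta)\text{ for some }\theta\in\tau\}.$$
By (E2), each $H_\tau$ is cut out by a fixed formula with $O(1)$ parameters, so these sets come from a family of bounded VC-dimension. Each is disjoint from $R$. By the $\varepsilon$-net theorem [HW], with probability at least $1-1/n$,
$$|H_\tau|=O\bigl((n\log n)/N^5\bigr)\quad\text{for every zone }\tau. \tag{4}$$

Let $G$ be the minimum of $G_v$ over the frontier, or $+\infty$ if the frontier is empty. A frontier node $v$ is *exposed at $\theta$* if
$$G_v(\theta)=G(\theta)<E_{A\cup R}(\theta).$$
A zone is *settled* if no node is exposed in it, that is, if $G\ge E_{A\cup R}$ throughout it. We need three facts.

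**(a) If $S$ is $b$-general, every exposed node is critical.** Let $v$ be exposed at $\theta$. Every released object is strictly above $G(\theta)$ there. An unreleased object $p$ lies in an open frontier cell $C_u$. By (E1), either $f(p,\theta)=+\infty$ or $f(p,\theta)>G_u(\theta)\ge G(\theta)$. Hence $G_v(\theta)<E_S(\theta)$.

**(b) A settled zone stays settled.** Expansions can only raise $G$ and lower $E_{A\cup R}$.

**(c) If all zones are settled, then $E_{A\cup R}=E_S$.** Every unreleased object lies on or above $G$.

### Testing a set of zones

Given a set $\mathcal Z$ of zones, the procedure $\mathrm{Test}(\mathcal Z)$ finds all pairs $(\tau,v)$ with $\tau\in\mathcal Z$ and $v$ exposed somewhere in $\tau$.

First it uses Lemma 6 on the released blocks to list
$$B=R\cup\Bigl(A\cap\bigcup_{\tau\in\mathcal Z}H_\tau\Bigr).$$
On the zones of $\mathcal Z$ we have $E_B=E_{A\cup R}$. The procedure computes $E_B$ with the backup, and then follows the case of (E2) that applies.

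*There are $O(|B|)$ pieces.* Encode each piece, together with its object $p$, as a point of $\mathbb R^{O(1)}$. Preprocess these points by Lemma 6. For each $(\tau,v)$, ask whether some piece contains a $\theta\in\tau$ with $G_v(\theta)=G(\theta)<f(p,\theta)$. This is a short formula, because $G$ is a single infimum over the union of the frontier cells.

*The pieces are ordered along $U=\mathbb R$.* Compute a cylindrical algebraic decomposition of the plane [BPR, Chapter 11] adapted to all the sets
$$\{(\theta,z):\theta\in\tau,\ G_v(\theta)=G(\theta)<z\}.$$
In $N^{O(1)}$ time, this cuts the $\theta$-axis into $N^{O(1)}$ intervals and points. Over each part, the pairs $(\tau,v)$ whose sets have nonempty fibres are fixed. If there is such a pair, then over that part $G$ is either $-\infty$ or one algebraic arc of constant degree.

Merge this subdivision with the $O(|B|\log|B|)$ pieces of $E_B$. For each overlap, decide in constant time whether $G<E_B$ somewhere on it, and if so mark the part. Finally, read off the pairs belonging to the marked parts.

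In both cases, Test takes $O(|B|\log n)$ time plus overhead.

The procedure $\mathrm{Settle}(\mathcal Z)$ repeatedly runs $\mathrm{Test}(\mathcal Z)$ and expands one exposed node, until all zones in $\mathcal Z$ are settled. It makes at most $N+1$ calls to Test.

### Proof of Theorem 2

The algorithm has three stages, in the spirit of Clarkson's sampling method [Cl].

1. Put each zone in $\mathcal Z_1$ independently with probability $N^{-2}$. Run $\mathrm{Settle}(\mathcal Z_1)$.
2. Run Test once on all zones. Let $\mathcal Z_2$ be the set of unsettled zones.
3. Run $\mathrm{Settle}(\mathcal Z_2)$, and output the envelope of $A\cup R$.

The output is correct by (b) and (c). By (a) and Lemma 8, only nodes of $P$ are expanded, so $W\le n+\operatorname{weight}(P)$. By (2), Stage 2 and the final envelope computation take $O(W)$ time. We now bound the calls to Test in Stages 1 and 3.

Fix a sample $R$ satisfying (4). The expected value of $\sum_{\tau\in\mathcal Z_1}|H_\tau|$ is $O((n\log^2n)/N^2)$. Apart from overhead, the calls in Stage 1 therefore take expected time
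$$O\bigl((n\log^3 n)/N\bigr)=O(n).$$

Next we bound $|\mathcal Z_2|$. The filter is determined by the input, and $R$ is fixed. So the set of unsettled zones depends only on the set of expanded nodes, for which there are at most $2^N$ possibilities. If one possibility leaves more than $2N^3$ zones unsettled, the probability that $\mathcal Z_1$ misses them all is at most
$$(1-N^{-2})^{2N^3}\le e^{-2N}.$$
After Stage 1, $\mathcal Z_1$ does miss all unsettled zones. By a union bound, $|\mathcal Z_2|\le2N^3$ with probability at least $1-e^{-N}$.

In that case (4) gives $\sum_{\tau\in\mathcal Z_2}|H_\tau|=O((n\log n)/N^2)$. Apart from overhead, the calls in Stage 3 then take $O((n\log^2n)/N)=O(n)$ time.

If (4) or the bound on $|\mathcal Z_2|$ fails, the time is still $O(Nn\log n)$. This has probability at most $1/n+e^{-N}$, so it adds $O(n)$ to the expectation. This proves (1). ∎

## 6. The work determines the optimum

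**Proposition 9.** *In Theorems 1 and 2, suppose some correct $(b,k)$-tree exists. Then the final work satisfies $W=\Theta(n+\mathrm{OPT}_{b,k}(S))$.*

*Proof.* We have proved the upper bound on $W$. For the converse, we build a tree that hard-wires the final frontier. Let $A'\subseteq A$ consist of the objects of $S$ that lie in no frontier cell of their own colour.

The cells of depth at most $\ell$ are defined by $2^{O(\ell)}$ polynomials of degree at most $b$. Point location among $s$ hyperplanes in fixed dimension takes $O(\log s)$ linear tests [DL]. By lifting, $O(\ell)$ tests of degree at most $b$ on one object determine which of these cells contain it.

For each input object, do this with $\ell=1,2,4,\dots$. Stop when a frontier cell of its colour contains it, or when $\ell\ge L$. Then check, by binary search against constants, that the objects lying in no such cell are exactly $A'$. If not, run any correct tree.

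On every order of $S$ the check succeeds. An object whose frontier node has depth $\ell$ costs $O(\ell+1)$ tests, and a released object costs $O(\log n)$. The total is $O(W)$.

A successful check determines the answer. For best pair, we have $\mu\ge\varphi^*$, so no pair involving an object in a frontier cell has value below $\varphi^*$. By openness, a regular optimal pair of $S$ lies in $A'$, and the tree outputs it.

For envelopes, we have $G\ge E_S$. By openness and (E1), an object in a frontier cell is strictly above $E_S$ wherever it is finite. So the envelope of the input is $E_{A'}=E_S$, and the positions attaining it are known. ∎

## 7. Each additional degree helps

**Proof of Theorem 4.** Let $h=\lceil\sqrt n\rceil$. Let $\Gamma$ be the curve $y=x^{b+1}$, and put $c_i=(i,i^{b+1})$ for $1\le i\le h$.

A nonzero polynomial of degree at most $b$ restricts on $\Gamma$ to a nonzero polynomial in $x$ of degree at most $\beta=b(b+1)$. So it vanishes at no more than $\beta$ of the points $c_i$. By compactness of the unit sphere of coefficient vectors, there is an $\eta\in(0,1/4)$ such that every such zero set meets at most $\beta$ of the open discs $D_i$ of radius $\eta$ about $c_i$.

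*The instance.* Over $[1/2,h+1/2]$, the tangents to $\Gamma$ at the points $c_i$ form a convex chain with $h+1$ vertices. Lower this chain by $\eta/2$. It now lies strictly below $\Gamma$, and every disc $D_i$ has points strictly below it.

Let $S$ consist of the vertices of the chain and $n-h-1$ further points. Spread these as evenly as possible among the parts of the discs above $\Gamma$, so that each disc receives at most $\sqrt n$ of them. A small generic perturbation preserves these properties and makes $S$ $(b+1)$-general. The lower hull of $S$ is the chain.

*Degree $b+1$.* Test each input point for
$$3/4<x<h+1/4\quad\text{and}\quad y>x^{b+1}.$$
If exactly $h+1$ points fail, sort them and check that they are the vertices of the chain. This takes $O(h\log h)$ tests. If they are, output the chain, since every point that passed lies strictly above it. In all other cases, run a standard hull algorithm. On every order of $S$, this tree makes $O(n)$ tests.

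*Degree $b$.* Build the degree-$b$ filter on $S$. By (T1), each $S_v$ meets $\Omega(n^{1/6})$ discs. By (T2), the zero sets of the polynomials defining $C_v$ meet only $O(\log n)$ discs. Some disc therefore meets $C_v$ and none of these zero sets, so it lies entirely inside $C_v$.

This disc contains a point strictly below the lower hull. Hence every node is critical. By Lemma 8, $P$ contains all nodes, and its weight is $n(L+1)=\Omega(n\log n)$. Lemma 7 now gives $T=\Omega(n\log n)$ for every correct $(b,k)$-tree. ∎

## References

- **[ABC]** P. Afshani, J. Barbay, T. M. Chan. Instance-optimal geometric algorithms. *J. ACM* 64(1), 2017. Preliminary version in FOCS 2009.
- **[BD+]** P. Bose, L. Devroye, K. Douïeb, V. Dujmović, J. King, P. Morin. Odds-on trees. arXiv:1002.1092, 2010.
- **[BE]** R. Bar-Yehuda, S. Even. A linear-time approximation algorithm for the weighted vertex cover problem. *J. Algorithms* 2, 1981.
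- **[BPR]** S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.
- **[CDI]** J. Cardinal, J. Dallant, J. Iacono. An instance-optimal algorithm for bichromatic rectangular visibility. arXiv:2106.05638, 2021.
- **[Cl]** K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* 42, 1995.
- **[CS]** K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
- **[DL]** D. Dobkin, R. J. Lipton. Multidimensional searching problems. *SIAM J. Comput.* 5, 1976.
- **[EGIT]** D. Eppstein, M. T. Goodrich, A. M. Illickan, C. A. To. Entropy-bounded computational geometry made easier and sensitive to sortedness. arXiv:2508.20489, 2025.
- **[He]** J. Hershberger. Finding the upper envelope of $n$ line segments in $O(n\log n)$ time. *Inform. Process. Lett.* 33, 1989.
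- **[HRR1]** I. van der Hoog, E. Rotenberg, D. Rutschmann. A combinatorial proof of universal optimality for computing a planar convex hull. arXiv:2505.01194, 2025.
- **[HRR2]** I. van der Hoog, E. Rotenberg, D. Rutschmann. Tight adaptive bounds for convex hulls. arXiv:2512.06559, 2025.
- **[HW]** D. Haussler, E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.* 2, 1987.
- **[LW]** D. T. Lee, C. K. Wong. Voronoi diagrams in $L_1$ ($L_\infty$) metrics with 2-dimensional storage applications. *SIAM J. Comput.* 9, 1980.
- **[Ma]** J. Matoušek. Efficient partition trees. *Discrete Comput. Geom.* 8, 1992.
- **[MS]** H. G. Mairson, J. Stolfi. Reporting and counting intersections between two sets of line segments. In *Theoretical Foundations of Computer Graphics and CAD*, Springer, 1988.
- **[NY]** F. Nielsen, M. Yvinec. An output-sensitive convex hull algorithm for planar objects. *Int. J. Comput. Geom. Appl.* 8, 1998.
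- **[PS]** F. P. Preparata, M. I. Shamos. *Computational Geometry: An Introduction*. Springer, 1985.
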